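# Threshold and mass scaling of the spherical collapse with respect to the matter type: the case of a soft fluid with a cosmological constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how the fate of a fixed spherical over-density depends on the parameter $\omega$ of its equation of state $p=\omega e$, in a universe with a positive cosmological constant. Simulations have suggested a threshold $\omega^*$ and a law $M\propto|\omega-\omega^*|^\gamma$ for the black hole mass. We derive both from the nonlinear Einstein–Euler equations, with explicit constants, for analytic profiles whose central density differs from the dust threshold by a small fraction $\delta$. If the profile has a quadratic maximum, it collapses below $\omega^*$ and dilutes above, with $\omega^*\ln(1/\omega^*)\propto\delta$ and $\gamma=3/2$. If the maximum has order $n\ge4$, the two sides are exchanged and $\gamma=3/n$. These laws hold as $\delta\to0$, outside a window of width $o(\omega^*)$. For $n\geq4$ and $\delta=0$, the law holds down to zero mass for one fixed initial data set. We also construct data which collapse, dilute and collapse again as $\omega$ increases.

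## I. Introduction

Critical phenomena entered general relativity through numerical experiments. Choptuik [1] tuned scalar field data to the threshold of collapse and found that the black hole mass vanishes as a power of the distance to that threshold. Evans and Coleman [2] found the same behaviour for radiation, where the threshold is governed by a continuously self-similar solution. The exponent was identified with the inverse growth rate of the unstable mode of this solution [3], and was computed for the fluids $p=\omega e$ [4, 5]. It depends on $\omega$ and tends to $0.1057$ as $\omega\to0$ [6]. Recent accounts, and an expansion in the inverse dimension, can be found in [7, 8]. In these works the fluid is fixed and the data vary.

Staelens, Rekier and Füzfa [9] exchanged the two roles. With fixed data, in several cosmological backgrounds, they observed collapse below a value $\omega^*$, dilution above it, and the law

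$$M\propto|\omega-\omega^*|^\gamma. \tag{1}$$

They also guessed that $\gamma$ depends on the profile. Their evidence is numerical and gives no formula for $\omega^*$ or $\gamma$. To our knowledge, neither this threshold nor (1) has since been proved for any data.

The closest analytical results treat one side of the question. For dust with $\Lambda>0$ the collapse criterion is classical [10], and the shell that divides collapse from expansion is studied in [11]. With pressure, thresholds are estimated by sound-crossing arguments [12], while the effect of $\Lambda$ on the usual scaling law has been examined numerically [13]. The rigorous results include the future stability of expanding solutions [14] and the construction of self-similar collapse for small $\omega$ [15].

In this article we solve the problem for soft fluids near the dust threshold. Let the initial mean density inside the radius $r$ be proportional to $1+\delta-br^n+\dots$, where $\delta=0$ is the threshold for dust. For a de Sitter background and a generic profile ($n=2$), we prove that as $\delta\to0^+$

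$$\omega^*\ln\frac1{\omega^*}=\frac{9\Lambda\delta}{20\,b},\qquad M\simeq\frac{9\Lambda}{8}\Big(\frac{\delta}{b}\Big)^{3/2}\Big(1-\frac{\omega}{\omega^*}\Big)^{3/2}. \tag{2}$$

This establishes the picture of [9] in this regime. We then show its limits. Flatter profiles have $\gamma=3/n$ and collapse *above* their threshold, and some profiles have no single threshold. The results also hold in any flat Friedmann background with matter and $\Lambda>0$. They do not cover $\Lambda=0$.

The mechanism is that the core stays for a long time near the Einstein static universe, whose linear instability is well known [16]. We compute the effect of pressure during this stage. We then follow the shells to de Sitter infinity or to the singularity, using the shrinking radius of analyticity of the abstract Cauchy–Kovalevskaya theorem [17].

Section II gives the equations, Section III the gauges and definitions, and Section IV the initial data. The results are in Section V and the conclusions in Section VI. Two longer proofs are placed in the appendices.

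## II. Evolution equations

We set Newton's constant, the speed of light and $\Lambda$ to one. We take $0\le\omega\le1/3$ and write $c_s=\sqrt\omega$.

### A. Comoving equations in spherical symmetry

A dot denotes the proper time derivative along the flow. The symbol $\nabla$ denotes the derivative along the outward radial unit vector orthogonal to the flow. Let $R$ be the areal radius, $m$ the Misner–Sharp mass of the fluid and $A$ its acceleration. We put

$$h=\frac{\dot R}{R},\qquad \Gamma=\nabla R,\qquad q=4\pi e,\qquad Q=\frac{3m}{R^3},\qquad \Delta=Q-q,$$

and write the expansion of the flow as $3h+\sigma$. The field equations [18] give

$$\Gamma^2-R^2h^2=1-\frac{2m}{R}-\frac{R^2}{3}, \tag{3}$$

$$\begin{gathered}
\ddot R=\Gamma A-\frac m{R^2}-\omega qR+\frac R3,\qquad \dot m=-\omega qR^3h,\qquad \dot\Gamma=RhA,\\
\nabla h=\frac{\Gamma\sigma}{R},\qquad \dot q=-(1+\omega)(3h+\sigma)q,\qquad \omega\nabla q=-(1+\omega)qA .
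\end{gathered} \tag{4}$$

We also use the Raychaudhuri equation and the commutator of the two derivatives:

$$\begin{gathered}
3\dot h+\dot\sigma=-(h+\sigma)^2-2h^2+\nabla A+A^2+\frac{2\Gamma A}{R}-(1+3\omega)q+1,\\
(\nabla f)^{\displaystyle\cdot}-\nabla\dot f=A\dot f-(h+\sigma)\nabla f .
\end{gathered} \tag{5}$$

### B. First-order form

Put $A=c_sB$, with $B=0$ for dust, and $g=c_s\Gamma/R$. We eliminate $\dot h$ from the Raychaudhuri equation and apply the commutator to $\ln q$. This gives

$$\begin{aligned}
\dot h&=-h^2+\tfrac13(1-Q)-\omega q+gB,\\
\dot Q&=-3h(Q+\omega q),\\
\dot\Delta&=-3h\Delta+(1+\omega)q\sigma,\\
\dot\sigma&=c_s\nabla B+\Delta-\sigma^2-2h\sigma+\omega B^2-gB,\\
\dot B&=c_s\nabla\sigma+3g\sigma-[(1-\omega)\sigma+(1-3\omega)h]B,\\
\dot g&=h(\omega B-g).
\end{aligned} \tag{6}$$

Every radial derivative carries a factor $c_s$.

## III. Setting

### A. Gauge conditions

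We label each shell by its initial areal radius $r$, and denote by $\Gamma_i(r)$ the initial value of $\Gamma$. The time coordinate $s$ obeys $\dot s=\Omega$ for a function $\Omega$ chosen below. Define $\alpha,V,\beta,\tilde g$ by

$$c_s\nabla=c_s\Gamma_i\alpha\,\partial_r+V\Omega\,\partial_s,\qquad \nabla r=\Gamma_i\alpha,\qquad \beta=\frac rR,\qquad g=\frac{c_s\Gamma_i\beta}{r}+\tilde g .$$

By (5) and (6),

$$\begin{gathered}
\dot\alpha=-(h+\sigma)\alpha,\qquad \dot\beta=-h\beta,\qquad \dot{\tilde g}=h(\omega B-\tilde g),\\
\dot V=\omega B-(h+\sigma)V+\frac{c_s\nabla\Omega-V\dot\Omega}{\Omega}.
\end{gathered} \tag{7}$$

Our unknown is $X=(h,Q,\Delta,\sigma,B,\tilde g,V,\alpha,\beta)$. We use two gauges.

In the *proper time gauge*, $\Omega=1$, and $s$ is the proper time $\tau$ up to a constant.

In the *collapse gauge*, $\Omega=\sqrt{1+h^2}$, and we normalise the variables as is customary in cosmology [19]. We divide $Q,q,\Delta$ by $\Omega^2$, leave $V$ unchanged, and divide the other variables by $\Omega$. The results carry a hat, and $X$ then denotes the hatted vector. All terms involving $\Omega$ are eliminated by

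$$\begin{gathered}
\Omega^{-2}=1-\hat h^2,\qquad c_s\nabla\ln\Omega=\Omega\,\hat h\hat g\hat\sigma,\qquad \partial_s\ln\Omega=\hat h\mathcal H,\\
\mathcal H=\frac{\dot h}{\Omega^2}=-\hat h^2+\tfrac13(1-\hat h^2-\hat Q)-\omega\hat q+\hat g\hat B .
\end{gathered}$$

One may pass from the first gauge to the second on any slice $\tau=\text{const}$. The value of $V$ on that slice is unchanged.

In both gauges, solving for the time derivatives gives

$$\partial_sX=F_0(X)+\omega F_1(X)+c_s\Gamma_i\Big[\alpha P_1(X)\,\partial_rX+\beta P_2(X)\,\frac Sr\Big],\qquad S=(\sigma,B). \tag{8}$$

The entries of $F_0,F_1,P_1,P_2$ are polynomials in $X$ divided by $1-V^2$.

### B. The fate of a shell

Analytic data have a local analytic solution. By "the solution" we mean its analytic continuation along the flow lines. A sphere is trapped when both future null expansions are negative, that is, when $Rh+|\Gamma|<0$.

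- A shell **escapes** if the solution is regular along it for all $\tau\ge0$, it is never trapped, and $e\to0$, $h\to1/\sqrt3$ as $\tau\to\infty$.
- A shell **collapses** if the solution is regular along it until $R\to0$ at a finite proper time, and $m$ tends to a positive limit. By (3), it becomes trapped before that time.

The over-density **dilutes** if every shell escapes, and **collapses** if some shell collapses.

## IV. Initial conditions

We use the conformally flat data of [9]. The fluid is at rest on the initial slice and $K_{ij}=-H_i\gamma_{ij}$. The constant $H_i$ is the Hubble rate of a flat background, $H_i^2=\frac13+\frac23\bar q$, with $\bar q\ge0$. The de Sitter case is $\bar q=0$. For a density profile $q_i(r)$, the constraints are solved by the metric $dr^2/\Gamma_i^2+r^2d\Omega^2_{S^2}$, where

$$Q_i(r)=3\int_0^1q_i(rt)\,t^2dt,\qquad \Gamma_i^2=1-\tfrac23r^2(Q_i-\bar q).$$

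These data do not depend on $\omega$. They correspond to

$$X(0,r)=\Big(H_i,\ Q_i,\ -\tfrac r3Q_i',\ 0,\ -\tfrac{c_s\Gamma_i}{1+\omega}\tfrac{q_i'}{q_i},\ 0,\ 0,\ 1,\ 1\Big). \tag{9}$$

Define $y>1$ and $\nu>0$ by

$$(y-1)^2(2y+1)=3H_i^2,\qquad \nu=\frac{3\ln y}{y-1}.$$

For de Sitter, $y=3/2$ and $\nu=6\ln\frac32$. The dust threshold will turn out to be $Q_i=y^3$.

Fix an even integer $n\ge2$ and constants $b,C_0>0$. We assume the following.

**(H1)** On the real axis, $q_i$ is even and positive and $\Gamma_i$ is positive. The function $q_i$ is non-increasing for $r\ge0$.

**(H2)** The functions $q_i$, $q_i'/q_i$ and $\Gamma_i$ are holomorphic and bounded by $C_0$ in the strip $|\operatorname{Im}r|<1/C_0$.

**(H3)** For some $\delta\in\mathbb R$ and $\lambda\ge0$, and all complex $|r|<1/C_0$,

$$\big|y^{-3}Q_i(r)-1-\delta+br^n\big|\le C_0\big(\lambda|r|^2+|r|^{n+2}\big).$$

For example, take

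$$q_i=\bar q+\big[y^3(1+\delta)-\bar q\big]f(r),\qquad f(r)=\big[1+(r/r_i)^n\big]^{-2}, \tag{10}$$

with $r_i$ fixed and small enough. This satisfies the hypotheses for all small $\delta$, with $\lambda=|\delta|$.

The fate of the shells will be decided by an effective contrast $\delta_{\rm eff}$, and the small parameter will be $\epsilon$:

$$\begin{aligned}
n=2:&\qquad \delta_{\rm eff}=\delta-\frac{5b}{y^2}\,\omega\ln\frac1\omega, &&\epsilon=|\delta|+\omega\ln\frac1\omega,\\
n\ge4:&\qquad \delta_{\rm eff}=\delta+\nu\omega, &&\epsilon=|\delta|+\omega .
\end{aligned} \tag{11}$$

## V. Results

We first describe the orbits of dust, then show that a fluid with small pressure follows them. The exception is the long stage near the Einstein static universe, which we compute separately. These three steps give the fate of the shells and the scaling laws.

### A. Typical behaviours of dust

For $\omega=0$, equation (8) is the ordinary differential equation $\partial_sX=F_0(X)$. We consider its orbits in the invariant subspace $B=\tilde g=V=0$. Three equilibria matter, and we give the Jacobian of $F_0$ at each in all nine variables.

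*Einstein static.* This is $X_E=(0,1,0,0,0,0,0,1/y,1/y)$. The Jacobian $\mathcal A_E$ is the same in both gauges. It is diagonalisable, with eigenvalues $1$ and $-1$ (twice each) and $0$ (five times). Its unstable space is spanned by

$$u_1=(-1,3,0,0,0,0,0,1/y,1/y),\qquad u_2=(0,0,1,1,0,0,0,-1/y,0).$$

*De Sitter.* In the proper time gauge, $X_{dS}$ has $h=1/\sqrt3$ and all other entries zero. In the variables $(Q,\Delta,h,\sigma,\tilde g,B,V,\alpha,\beta)$ the Jacobian is triangular, with diagonal $-(3,3,2,2,1,1,1,1,1)/\sqrt3$.

*Schwarzschild singularity.* In the collapse gauge, $X_K$ has $\hat h=-1$, $\hat Q=\hat\Delta=\hat\sigma=3/2$ and all other entries zero. In the hatted variables $(h,Q,q,\sigma,\tilde g,B,V,\alpha,\beta)$ the Jacobian is triangular, with diagonal $-(3,1,\frac32,\frac52,\frac12,2,2,2,\frac12)$.

The last two equilibria are sinks. At both of them $\alpha=\beta=0$, and $F_1=0$ because $q=B=0$.

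**Lemma 1.**

(i) *The orbit starting at $(H_i,Q,\Delta,0,0,0,0,1,1)$, with $0\le\Delta\le Q<y^3$, has $h>0$ and tends to $X_{dS}$. The* critical orbit*, with $Q=y^3$ and $\Delta=0$, equals $X_E+O(\mathrm e^{-\tau})$ and has $\alpha=\beta$.*

(ii) *For $z\ne0$ and $\zeta\ge0$, in either gauge, there is an orbit equal to $X_E+\mathrm e^s(zu_1+\zeta u_2)+O(\mathrm e^{2s})$ as $s\to-\infty$. If $z<0$, it has $h>0$ and tends to $X_{dS}$ in the proper time gauge. If $z>0$ and $\zeta>0$, it tends to $X_K$ in the collapse gauge. If $\zeta=0$, then $\sigma\equiv0$.*

*Proof.* The orbits in (ii) are given by the unstable manifold theorem. The pair $(h,Q)$ obeys the Friedmann equations, with first integral

$$K=Q^{-2/3}\big(h^2-\tfrac13-\tfrac23Q\big). \tag{12}$$

The stable and unstable curves of the saddle $(0,1)$ lie on $K=-1$, which reads $3h^2=(Q^{1/3}-1)^2(2Q^{1/3}+1)$. The point $(H_i,y^3)$ is on the stable curve. Along it, $\alpha=\beta=Q^{1/3}/y$.

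If $0<Q<y^3$, the point $(H_i,Q)$ has $K>-1$, so $h$ never vanishes. In this case, for $Q=0$, and on the branch $z<0$, we get $Q\to0$ and $h\to1/\sqrt3$. On the branch $z>0$, we get $Q\to\infty$ and $(\hat h,\hat Q)\to(-1,3/2)$.

The region $\sigma\ge0$, $0\le\Delta\le Q$ is invariant. Indeed, $\dot\sigma=\Delta$ where $\sigma=0$, and $x=\Delta/Q$ obeys $\dot x=(1-x)\sigma$. All our orbits start in this region, and $\zeta=0$ gives $\sigma=\Delta=0$ by uniqueness. On the orbits with $Q\to0$ we have $\dot\sigma\le Q-2h\sigma$, so $\sigma,\Delta,\alpha,\beta\to0$.

On a collapsing orbit with $\zeta>0$, the ratio $x$ increases to a limit $x_\infty>0$, and

$$\partial_s\hat\sigma=\tfrac32x_\infty+\tfrac12\hat\sigma-\hat\sigma^2+o(1)(1+\hat\sigma).$$

Hence $\hat\sigma$ tends to the positive root of this quadratic. The equation $\partial_sx=(1-x)\hat\sigma$ then forces $x_\infty=1$, so the root is $3/2$. Finally, $\hat\alpha$ and $\hat\beta$ decay at the rates given above. ∎

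### B. Control of the pressure

For $f=\sum_jf_j(r-r_0)^j$, put $\|f\|_\rho=\sum_j|f_j|\rho^j$. This is a Banach algebra norm. Let

$$w(s)=\min(\mathrm e^{s},\mathrm e^{-s/5}).$$

A *reference orbit* $X^0(s)$, with initial time $s_0\le0$, is one of the following:

- (a) the critical orbit, with $s=\tau+s_0\in[s_0,0]$;
- (b) another orbit of Lemma 1(i), with $s=\tau\in[0,\infty)$ and $s_0=0$;
- (c) an orbit of Lemma 1(ii) that tends to a sink, with $s\in[s_0,\infty)$.

Consider a disc of centre $r_0$ and radius $\rho_0\le1/(2C_0)$. We allow two situations. Either $r_0=0$ and $\sigma^0\equiv0$, and we put $\Theta=0$. Or $r_0\ge2\rho_0$, and we put $\Theta=c_s/r_0$.

**Lemma 2.** *There is a constant $C$, depending on the orbit and on $C_0$ but not on $s_0$, with the following property. Suppose that the solution at time $s_0$ satisfies*

$$d:=\mathrm e^{-s_0}\big(\|X(s_0)-X^0(s_0)\|_{\rho_0}+\omega\big)+(1+|s_0|)\Theta\le\frac1C,\qquad C(1+|s_0|)c_s\le\rho_0 .$$

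*Then it continues to the whole time interval of $X^0$ for $|r-r_0|<\rho_0/2$, and*

$$\|X(s)-X^0(s)\|_{\rho_0/2}\le C\,d\,w(s).$$

The proof is in Appendix A. It rests on the fact that sound crosses only a finite range of $r$ as a sink is approached.

### C. The stage near the Einstein static universe

Let $\ell$ be a small length, and put

$$L=n\ln\frac1\ell,\qquad k=4n+2,\qquad T=L-k\ln L,\qquad \xi=\frac r\ell .$$

Thus $\ell^n\mathrm e^T=L^{-k}$. If $\epsilon\le\ell^n$, then $\omega\le\ell^n$, and for $n=2$ also $\omega L\le\ell^2$. The ratio $\vartheta=c_s/\ell$ therefore satisfies

$$\vartheta\le L^{-1/2}\quad(n=2),\qquad \vartheta\le\ell\quad(n\ge4). \tag{13}$$

**Proposition 3.** *There is a constant $\kappa>0$, depending only on $H_i$, for which the following holds as $\ell\to0$, uniformly for $\epsilon,\lambda\le\ell^n$. The solution exists for $0\le\tau\le T$ and $|r|\le2\ell$, and is within $o(1)$ of the critical orbit there. Moreover, in the norm $\|\cdot\|_{2\ell}$ centred at $r=0$,*

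$$X(T)=X_E+\kappa L^{-k}\Big[\Big(\frac{\delta_{\rm eff}}{\ell^n}-b\xi^n\Big)u_1+nb\,\xi^nu_2+o(1)\Big]. \tag{14}$$

The proof is in Appendix B. The two forms of $\delta_{\rm eff}$ have a simple interpretation. A perturbation of wave number $k_{\rm ph}$ grows at a rate close to $1-\omega k_{\rm ph}^2/2$, so its profile diffuses during the waiting time $T$. This lowers a quadratic maximum by an amount proportional to $\omega T$. A flatter maximum is almost unaffected. What remains is the contribution $\nu\omega$ of the pressure to the gravitational attraction.

### D. The collapse and dilution scenarios

**Theorem 4.** *Fix $H_i,n,b,C_0$ and $\eta\in(0,1)$. There is $\epsilon_0>0$ such that, under (H1)–(H3) with $0<\epsilon\le\epsilon_0$ and $\lambda\le\epsilon$:*

(i) *every shell with $br^n\ge\delta_{\rm eff}+\eta\epsilon$ escapes, and its mass $m$ never exceeds $1+\eta$ times its initial value;*

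(ii) *every shell with $\eta\epsilon\le br^n\le\delta_{\rm eff}-\eta\epsilon$ collapses, and its mass $m$ stays between $1-\eta$ and $1+\eta$ times its initial value.*

*Proof.* Otherwise there is a sequence of data, values of $\omega$ and shells $r$, with $\epsilon\to0$, for which one of the two statements fails. We pass to subsequences freely and show that the statement holds far enough along the sequence.

*Shells away from the centre.* Suppose that $r$ is bounded below, so that we are in case (i). By (9) and (H1)–(H3), the vector $X(0,r)$ converges to $(H_i,Q,\Delta,0,0,0,0,1,1)$ with $0\le\Delta\le Q<y^3$. Take the orbit of this point as reference, and a disc of small fixed radius $\theta$ around $r$. By (H2), $d=O(\theta)+o(1)$.

Lemma 2 applies and gives $X\to X_{dS}$. Since $h^0$ is bounded below by a positive constant, $h>0$ for small $\theta$. The shell is therefore never trapped, and $m$ does not increase.

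*Shells near the centre.* Now let $r\to0$, and put $\ell=\max(r,\epsilon^{1/n})$. We may assume that

$$\frac r\ell\to\xi_0\in[0,1],\qquad \frac{\delta_{\rm eff}-br^n}{\ell^n}\to z .$$

In case (i), the quantity $br^n-\delta_{\rm eff}$ is at least $\eta\epsilon$ and at least $br^n-O(\epsilon)$. Hence $z<0$. In case (ii), $\ell^n=O(\epsilon)$, so $z>0$ and $\xi_0>0$.

Proposition 3 carries the solution up to $\tau=T$. During this stage $R=O(\ell)$ and $Q$ is bounded. The right side of (3) is then positive, so the shell is not trapped. Also, by (4),

$$(\ln m)^{\displaystyle\cdot}=-3\omega hq/Q, \tag{15}$$

so $\ln m$ changes by $O(\omega L)=o(1)$.

From $\tau=T$ on, we use the orbit of Lemma 1(ii) with parameters $z$ and $\zeta=nb\,\xi_0^n$, and we take $\mathrm e^{s_0}=\kappa L^{-k}$. In case (ii) we switch to the collapse gauge, which changes $X(T)$ only by $O(L^{-2k})$. We take a disc of radius $\theta\ell$, with $\theta$ small and fixed. It is centred at $r$ if $\xi_0>0$, and at $0$ if $\xi_0=0$.

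By (14),

$$\|X(s_0)-X^0(s_0)\|_{\theta\ell}=\mathrm e^{s_0}\big(O(\theta)+o(1)\big).$$

We also have $\omega\mathrm e^{-s_0}=O(\ell^nL^k)\to0$. By (13), $(1+|s_0|)c_s/\ell=O(\vartheta\ln L)\to0$. Lemma 2 therefore applies, and $|X-X^0|=O(\theta)\,w(s)$ on the shell for all $s\ge s_0$.

*Dilution.* In case (i), $X\to X_{dS}$. The ratio $h^0/w$ is bounded below by a positive constant, so $h>0$ after $T$ if $\theta$ is small. The shell escapes, and its mass does not increase after $T$.

*Collapse.* In case (ii), $X\to X_K$. Hence $\partial_s\ln R\to-1$ and $\partial_s\ln\Omega\to3/2$. The radius reaches zero in the finite proper time $\int ds/\Omega$. Moreover, $\hat Q$ is bounded below and $\hat h\hat q=O(w)$. By (15), $\ln m$ converges, and changes by $O(\omega)$ after $T$. ∎

**The black hole mass.** Suppose that $\epsilon\to0$ with $\delta_{\rm eff}/\epsilon$ bounded below by a positive constant. Letting $\eta\to0$ in Theorem 4 gives a collapsing shell and a shell from which all outer shells escape. Both have $br^n=(1+o(1))\delta_{\rm eff}$.

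The mass inside the first has been trapped. The mass inside the second bounds what the expansion leaves behind. Initially $m=Q_ir^3/3$, so the two bounds agree to leading order. We call their common value the final black hole mass:

$$M\simeq\frac{y^3}{3}\Big(\frac{\delta_{\rm eff}}{b}\Big)^{3/n}. \tag{16}$$

Here $\simeq$ means that the ratio of each bound to the right side tends to one. This mass includes accretion, whereas [9] records the mass when the compactness first reaches one.

The theorem does not describe the thin dividing layer, nor the innermost collapsing shells. The central singularity may be naked, as it is for generic dust [20] and as simulations indicate for small $\omega$ [6, 21]. The shells we follow might then pass beyond a Cauchy horizon. Their motion is nevertheless determined by the data within spherical symmetry. Indeed, (8) propagates information at most at the speed of sound, and the regions of Appendix A are domains of dependence for this speed.

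### E. Universality in the critical phenomenon

In the next two corollaries the profiles satisfy (H1)–(H3) with fixed constants and $\lambda=|\delta|$, as in (10).

#### 1. Generic profiles

**Corollary 5.** *Let $n=2$ and $\delta>0$. Define $\omega^*$ as the small root of*

$$\omega^*\ln\frac1{\omega^*}=\frac{y^2\delta}{5b}.$$

*For every $\eta\in(0,1)$ there is $\omega_0>0$ such that, for all small $\delta$, the over-density dilutes if $(1+\eta)\omega^*\le\omega\le\omega_0$ and collapses if $0\le\omega\le(1-\eta)\omega^*$. In the latter range, uniformly as $\delta\to0$,*

$$M\simeq\frac{y^3}{3}\Big(\frac\delta b\Big)^{3/2}\Big(1-\frac\omega{\omega^*}\Big)^{3/2}.$$

*Proof.* With $x=\omega/\omega^*$,

$$\frac{\delta_{\rm eff}}\delta=1-x-\frac{x\ln(1/x)}{\ln(1/\omega^*)} .$$

For $x\le1-\eta$ this equals $1-x+o(1)$, and $\epsilon=O(\delta)$, so (16) applies.

For $x\ge1+\eta$ and small $\delta$, monotonicity gives $\omega\ln(1/\omega)\ge(1+\eta/2)\,\omega^*\ln(1/\omega^*)$. Then $\delta_{\rm eff}\le-\eta'\epsilon$ for a fixed $\eta'>0$. Theorem 4(i), used with $\eta'$, covers every shell. ∎

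Setting $y=3/2$ and restoring $\Lambda$ gives (2). Since $\eta$ is arbitrary, the power law extends over as many decades of $\omega^*-\omega$ as one wishes when $\delta$ is small enough.

#### 2. Flat profiles

**Corollary 6.** *Let $n\ge4$, $\delta\le0$ and $\omega^*=|\delta|/\nu$. For every $\eta\in(0,1)$ there is $\omega_0>0$ such that, for all small $|\delta|$, the over-density dilutes if $0\le\omega<(1-\eta)\omega^*$ and collapses if $(1+\eta)\omega^*<\omega\le\omega_0$. In the latter range, as $\omega\to0$,*

$$M\simeq\frac{y^3}{3}\Big(\frac\nu b\Big)^{3/n}(\omega-\omega^*)^{3/n}.$$

*In particular, the single data set with $\delta=0$ has no trapped sphere for dust and collapses for every small $\omega>0$, with $M\simeq\frac13y^3(\nu\omega/b)^{3/n}$.*

*Proof.* Here $\delta_{\rm eff}=\nu(\omega-\omega^*)$, and $|\delta_{\rm eff}|/\epsilon$ is bounded below in both ranges. We apply Theorem 4 and (16). For $\delta=\omega=0$, each shell follows an orbit of Lemma 1(i), so $h>0$ everywhere. ∎

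Thus the exponents $3/4,\ 1/2,\ 3/8,\dots$ all occur in the same background and with the same $\omega^*$. This proves, in our regime, the dependence on the profile guessed in [9]. It also shows that this dependence cannot be reduced to a dependence on $\omega^*$.

#### 3. Profiles with no single threshold

**Corollary 7.** *In each of our backgrounds there are fixed initial data and values $0<\omega_1<\omega_2<\omega_3$ such that the over-density collapses for $\omega_1$, dilutes for $\omega_2$ and collapses for $\omega_3$.*

*Proof.* Take (10) with $n=4$, and replace $f$ by $f/(1+\omega_3r^2)$. For $0\le\delta\le\omega_3$, the hypotheses hold with $n=4$, $\lambda=\omega_3$ and constants independent of the small number $\omega_3$. At $\omega=\omega_3$ we have $\lambda\le\epsilon$ and $\delta_{\rm eff}\ge\min(1,\nu)\,\epsilon$. Theorem 4 gives collapse for all these $\delta$ once $\omega_3$ is small.

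Fix such an $\omega_3$. The same family also satisfies the hypotheses with $n=2$, $\lambda=|\delta|$ and $b=\frac35\omega_3(1-\bar q/y^3)>0$. Apply Corollary 5 with $\eta=1/2$, and choose $\delta>0$ so small that $2\omega^*<\min(\omega_0,\omega_3)$. Then $\omega_1=\omega^*/2$ and $\omega_2=2\omega^*$ have the required properties. ∎

## VI. Conclusion

We have derived the threshold in $\omega$ and the law (1) from the Einstein–Euler equations, for soft fluids near the dust threshold with $\Lambda>0$. Generic profiles behave as observed in [9], and their threshold, exponent and amplitude are explicit. The threshold is smaller than the Jeans estimate $\omega\sim\Lambda\delta/b$ by a logarithm. For other profiles the exponent changes, the collapsing side can be reversed, and the set of collapsing fluids need not be an interval.

Several questions remain open. For fixed $\delta\ne0$ we have not resolved the window $|\omega-\omega^*|=o(\omega^*)$. One expects a crossover there to the Evans–Coleman exponent, but we have not proved it. We have not treated $\Lambda=0$ or stiff fluids. The de Sitter simulation of [9] also lies outside our regime, since its central density is about $10^4$ times the dust threshold.

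The crossover would be a natural subject for simulations, with Corollary 6 at $\delta=0$ as a test that has no adjustable constant.

## Appendix A: Proof of Lemma 2

Constants $C$ depend only on the orbit and on $C_0$. Put

$$Y=X-X^0,\qquad v(s)=\min(\mathrm e^s,\mathrm e^{-2s/5}),\qquad \chi=\frac vw=\min(1,\mathrm e^{-s/5}).$$

Let $\mathcal A(s)$ be the Jacobian of $F_0+\omega F_1$ at $X^0(s)$. On a disc centred at the origin, we replace $S/r$ in (8) by $(S-S|_{r=0})/r$. This does not affect solutions with a regular centre, for which $S|_{r=0}=0$.

**The propagator.** For $s\le0$, the difference $\mathcal A-\mathcal A_E$ is bounded in $L^1(s_0,0)$. This holds because the orbit approaches $X_E$ exponentially, forward or backward in time, and because $\omega|s_0|\le d$.

For $s\ge0$, the orbit tends to a sink whose eigenvalues are at most $-1/2$. Its distance to the sink is thus $O(\mathrm e^{-2s/5})$, and $\mathcal A$ differs from the Jacobian of $F_0$ there by $O(\omega+\mathrm e^{-2s/5})$. By Gronwall's inequality, for small $d$ the propagator of $\mathcal A$ obeys

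$$|\mathcal U(s,s')|\le C\,\frac{v(s)}{v(s')},\qquad s_0\le s'\le s. \tag{A1}$$

**The linear estimate.** For a constant $C_1\ge1$ to be fixed, let

$$\rho(s)=\rho_0-C_1c_s\int_{s_0}^s\chi .$$

The second hypothesis of the lemma ensures that $\rho\ge\rho_0/2$. Below, $\|\cdot\|$ means $\|\cdot\|_{\rho(s)}$. Define

$$[Y]=\sup_s\frac{\|Y\|}{w}+\int\frac{C_1c_s\chi\|\partial_rY\|+\mathbf 1_{s>0}\|Y\|}{w}\,ds .$$

Suppose that $\partial_sY=\mathcal AY+f$. By (A1), the Taylor coefficients satisfy $|Y_j|\le CwM_j$, where

$$M_j(s)=\chi(s)\Big(\mathrm e^{-s_0}|Y_j(s_0)|+\int_{s_0}^s\frac{|f_j|}{v}\Big).$$

Direct differentiation gives

$$\partial_s(M_j\rho^j)+\tfrac15\mathbf 1_{s>0}M_j\rho^j+C_1c_s\chi\,jM_j\rho^{j-1}=\frac{|f_j|\rho^j}{w}.$$

Integrating and summing over $j$, we obtain, with $C$ independent of $C_1$,

$$[Y]\le C\Big(\mathrm e^{-s_0}\|Y(s_0)\|_{\rho_0}+\int\frac{\|f\|}{w}\,ds\Big). \tag{A2}$$

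**The nonlinear terms.** Write (8) as $\partial_sY=\mathcal AY+f[Y]$, and suppose that $\|Y\|\le w/2$. Since $F_1$, $\alpha$ and $\beta$ vanish at the sinks,

$$|F_1(X^0)|\le C\chi^2,\qquad \|\alpha\|+\|\beta\|\le C\chi .$$

On a centred disc, the term replacing $S/r$ has norm at most $\|\partial_rY\|$.

On the other discs, $\|1/r\|\le2/r_0$ and $\|\beta\|\,\|S\|\le C(v+\|Y\|)$. The last bound uses $\sigma^0=O(\mathrm e^s)$ for $s\le0$, and $\beta^0=O(v)$ for $s\ge0$.

The algebra property now gives

$$\|f[Y]\|\le C\big(\|Y\|^2+\omega\chi^2+c_s\chi\|\partial_rY\|+\Theta(v+\|Y\|)\big),$$

and, for two such functions,

$$\begin{aligned}\|f[Y]-f[\bar Y]\|\le{}& C\big(\|Y\|+\|\bar Y\|+\Theta+c_s\|\partial_r\bar Y\|\big)\|Y-\bar Y\|\\&+Cc_s\chi\|\partial_r(Y-\bar Y)\|.\end{aligned}$$

We divide by $w$ and integrate. Using $w\le\chi$ and $\int w\le6$, we find

$$\int\frac{\|f[Y]\|}{w}\le C\Big([Y]^2+d+d[Y]+\frac{[Y]}{C_1}\Big),$$

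$$\int\frac{\|f[Y]-f[\bar Y]\|}{w}\le C\Big([Y]+[\bar Y]+d+\frac1{C_1}\Big)[Y-\bar Y].$$

Choose $C_1$ large, and then $d$ small. By (A2), solving the linear equation with source $f[Y]$ is a contraction on a ball $[Y]\le C'd$. Its fixed point solves (8) and satisfies the stated bound.

**Return to the field equations.** The abstract Cauchy–Kovalevskaya theorem [17] applies to (8), whose right side is analytic and loses at most one radial derivative. It shows that solutions holomorphic in $r$ are locally unique and analytic in $s$. Our fixed point is therefore the analytic continuation of the given Einstein–Euler solution.

For real $r$, the quantities $\alpha$, $\beta$, $q$ and, in the collapse gauge, $1-\hat h^2$ obey linear homogeneous equations along the flow. They remain positive. The orthonormal frame of Section III A and the radius $R=r/\beta$ thus define a nondegenerate analytic metric. The field equations and the regularity conditions at the centre are analytic identities. They hold near the initial time, and hence throughout.

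Finally, the coordinate speeds of sound have modulus $c_s\Gamma_i\alpha/(1\pm V)\le Cc_s\chi$. For large $C_1$, no sound characteristic enters the region $|r-r_0|<\rho(s)$ through its sides. ∎

## Appendix B: Proof of Proposition 3

We work in the proper time gauge. Let $X^0$ be the critical orbit, $Y=X-X^0$, and $\mathcal A^0(\tau)$ the Jacobian of $F_0$ at $X^0(\tau)$. Then $\mathcal A^0=\mathcal A_E+O(\mathrm e^{-\tau})$, and its propagator is $O(\mathrm e^{\tau-\tau'})$.

**Reduction to finitely many Taylor coefficients.** Put $\mathcal R=\ell L^2$. By (9) and (H3), $\|Y(0)\|_{4\mathcal R}+\omega\le C\mathcal R^n$. Apply Lemma 2 with $\rho_0=4\mathcal R$ and with $\mathrm e^{-s_0}$ a small fixed multiple of $\mathcal R^{-n}$. The hypotheses hold because $c_sL=o(\mathcal R)$. Since $T<|s_0|$, we get

$$\|Y(\tau)\|_{2\mathcal R}\le C\mathcal R^n\mathrm e^\tau\le CL^{2n-k},\qquad 0\le\tau\le T. \tag{B1}$$

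This proves the first assertion.

We now linearise (8) in $Y$ and $\omega$, keeping the terms $c_s\partial_rY$ and $c_sS/r$, and replace $\Gamma_i$ by $1$. We have $c_s\|\partial_rY\|_{\mathcal R}\le\|Y\|_{2\mathcal R}$ and $\Gamma_i=1+O(r^2)$. The norm $\|\cdot\|_{\mathcal R}$ of the remainder is therefore at most

$$C\big(\|Y\|_{2\mathcal R}+\omega+\mathcal R^2\big)\|Y\|_{2\mathcal R}\le CL^{-2}\ell^n\mathrm e^\tau,$$

by the choice $k=4n+2$.

Write $Y=\ell^n\sum_jY_j\xi^j$, and denote the components of $Y_j$ by $h_j,Q_j$, and so on. By (B1),

$$|Y_j|\le CL^{2(n-j)}\mathrm e^\tau,\qquad \sum_{j>n}2^j|Y_j|\le CL^{-2}\mathrm e^\tau .$$

Only the coefficients with $j\le n$ matter. By (6), they obey

$$\dot Y_j=\mathcal A^0Y_j+\mathbf 1_{j=0}\,\frac{\omega}{\ell^n}F_1(X^0)+\vartheta\beta^0\,\mathcal P_j+O(L^{-2}\mathrm e^\tau). \tag{B2}$$

Here

$$F_1(X^0)=(-Q^0,-3h^0Q^0,0,\dots,0),$$

and $\mathcal P_j$ has three non-zero components. They are $B_{j+1}$ in the equation for $h$, $jB_{j+1}$ in that for $\sigma$, and $(j+4)\sigma_{j+1}$ in that for $B$. The error term in (B2) contributes $O(\mathrm e^\tau/L)$ to $Y_j$.

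By (9) and (H3), up to errors $O(\ell^2)$, the only non-zero initial values are

$$Q_0=y^3\delta/\ell^n,\qquad Q_n=-by^3,\qquad \Delta_n=\tfrac n3by^3,\qquad B_j=O(\vartheta).$$

The row and column of $B$ in $\mathcal A^0$ contain only the diagonal entry $-h^0=O(\mathrm e^{-\tau})$.

**The growing mode without radial coupling.** Suppose that $\dot W=\mathcal A^0W+f$ with $f$ bounded. Then $W=O(\mathrm e^\tau)$, so $(\mathcal A^0-\mathcal A_E)W+f$ is bounded. Variation of constants with $\mathcal A_E$ gives

$$W=\mathrm e^\tau u+O(1+\tau),\qquad u\in\operatorname{span}(u_1,u_2). \tag{B3}$$

Let $(\mathsf h,\mathsf Q)$ be the first two components of the unforced solution with data $(0,y^3,0,\dots,0)$. They solve

$$\dot{\mathsf h}=-2h^0\mathsf h-\tfrac13\mathsf Q,\qquad \dot{\mathsf Q}=-3Q^0\mathsf h-3h^0\mathsf Q .$$

Define $\kappa$ by $u=\kappa u_1$ in (B3). The signs $\mathsf h\le0\le\mathsf Q$ are preserved, so $\kappa\ge0$.

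To compare different solutions, we use the first integral (12). The quantity $\tilde K=dK(X^0)\cdot W$ obeys $\dot{\tilde K}=dK(X^0)\cdot f$. The differential $dK$ vanishes at the saddle, and $\mathrm e^\tau dK(X^0)$ converges. Hence $\tilde K(\infty)$ is a fixed multiple of the $u_1$-component of $u$.

For the data $(0,y^3,0,\dots,0)$ and $f=0$,

$$\tilde K=-\tfrac23(y-1)\ne0,$$

so $\kappa>0$. For zero data and $f=F_1(X^0)$, a direct calculation gives $\dot{\tilde K}=2h^0K=-2h^0$. Since $R$ grows by the factor $y$ along the critical orbit,

$$\tilde K(\infty)=-2\ln y=-\tfrac23(y-1)\,\nu .$$

Thus the initial value and the forcing $F_1$ contribute to $Y_0$ the term

$$\kappa\mathrm e^\tau\,\frac{\delta+\nu\omega}{\ell^n}\,u_1+O(1+\tau). \tag{B4}$$

For $j=n$, the coupling term in (B2) is $O(L^{-2}\mathrm e^\tau)$. The pair $(\sigma,\Delta)=(n\mathsf h,-\frac n3\mathsf Q)$ solves the linearised equations

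$$\dot\sigma=\Delta-2h^0\sigma,\qquad \dot\Delta=Q^0\sigma-3h^0\Delta .$$

Comparing initial values and using (B3), we obtain

$$Y_n=\kappa b\,\mathrm e^\tau(-u_1+nu_2)+O\big(1+\tau+\mathrm e^\tau/L\big). \tag{B5}$$

**Flat profiles.** If $n\ge4$, then $\vartheta\le\ell$. All coupling terms in (B2) are $O(L^{-2}\mathrm e^\tau)$. Thus $Y_0$ is given by (B4) up to $O(\mathrm e^\tau/L)$, and $Y_j(T)=o(\mathrm e^T)$ for $0<j<n$. Finally, $X^0(T)-X_E=O(\mathrm e^{-T})=o(L^{-k})$. This proves (14).

**Quadratic profiles.** Let $n=2$, so that $\vartheta^2\le1/L$. By regularity at the centre, $B,\tilde g,V$ are odd in $r$ and the other variables are even. The only components of $Y_1$ are therefore $B_1,\tilde g_1,V_1$. By (B2), the last two are $O(L^{-2}\mathrm e^\tau)$, and

$$\dot B_1=-h^0B_1+5\vartheta\beta^0\sigma_2+O(L^{-2}\mathrm e^\tau).$$

By (B5), $\sigma_2=2\kappa b\,\mathrm e^\tau+O(1+\tau+\mathrm e^\tau/L)$. Also $\beta^0=1/y+O(\mathrm e^{-\tau})$. Hence

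$$B_1=\frac{10\kappa b\,\vartheta}{y}\,\mathrm e^\tau+O\big(\vartheta(1+\tau)^2+L^{-3/2}\mathrm e^\tau\big).$$

In particular, $Y_1(T)=o(\mathrm e^T)$.

The coupling term for $j=0$ acts only on $h_0$. It equals

$$\vartheta\beta^0B_1=\frac{10\kappa b\,\vartheta^2}{y^2}\,\mathrm e^\tau+O\big(\vartheta^2(1+\tau)^2+L^{-2}\mathrm e^\tau\big).$$

This forcing is resonant. The spectral projection of $(1,0,\dots,0)$ on the unstable space of $\mathcal A_E$ is $-\frac12u_1$. The forcing therefore adds to $Y_0$ the term

$$-\frac{5\kappa b\,\vartheta^2}{y^2}\,\tau\mathrm e^\tau u_1+O(\mathrm e^\tau/L).$$

The error includes the non-resonant components and the effect of $\mathcal A^0-\mathcal A_E$, both of which are $O(\vartheta^2\mathrm e^\tau)$. Together with (B4), this gives

$$Y_0(T)=\kappa\mathrm e^T\Big[\frac{\delta+\nu\omega-5by^{-2}\omega T}{\ell^2}\,u_1+o(1)\Big].$$

Put $x=\omega/\ell^2\le1/L$. Then $\ln(1/\omega)-T=\ln(1/x)+k\ln L$. The coefficient of $u_1$ in the bracket differs from $\delta_{\rm eff}/\ell^2$ by

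$$O\big(x+x\ln(1/x)+x\ln L\big)=o(1).$$

With (B5) and $X^0(T)-X_E=o(L^{-k})$, this proves (14). ∎
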